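# Flavor Superconductivity with the Exact Symmetrized Trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two probe D7-branes at finite isospin chemical potential give a string construction of a p-wave superconductor. Its phase transition has been found to be second order using truncated or modified versions of the non-Abelian Dirac-Born-Infeld action. We evaluate the symmetrized trace in this action exactly and treat the transition analytically for massless flavors. The outcome depends on the Yang-Mills coupling $\gamma$ on the branes. The p-wave instability exists if and only if $\gamma>\sqrt2\pi$, and the critical temperature vanishes exponentially at this threshold. For $\gamma\ge59$ we prove that the transition is second order with critical exponent exactly $1/2$. For $\sqrt2\pi<\gamma\le2\sqrt2\pi$ we prove that it cannot be second order. A tricritical point lies between these two ranges.

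## 1 Introduction and summary

Probe branes allow holographic superconductors to be studied in theories whose Lagrangian is known. The basic example is due to Ammon, Erdmenger, Kaminski and Kerner [1,2], who realized the p-wave condensate of [3] on two coincident D7-branes in the AdS black hole. They found numerically a second order transition, with critical exponent $1/2$ to within ten percent.

Their model is defined by the non-Abelian Dirac-Born-Infeld (DBI) action with the symmetrized trace [4]. This trace was not evaluated. It was either expanded to fourth order in the field strength, or replaced by an "adapted" prescription which sets $(\sigma^i)^2=1$. Later work used the adapted prescription [5,6] or the Yang-Mills truncation [7,8]. In that truncation the zero mode [7] and the near-critical solution [9] are known analytically. However, at the transition found in [1] the electric field on the horizon is close to its limiting value, so that all orders matter.

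Here we sum all orders. The Lagrangian becomes the complete elliptic integral (3.4). For massless flavors, and with $q=\gamma^2/32\pi^2$, we prove the following.

1. The normal phase has a homogeneous p-wave instability if and only if $q>1/16$. It sets in at a unique temperature $T_c$. At fixed chemical potential and 't Hooft coupling,
$$\ln\frac{\mu}{T_c}=\frac{\pi+o(1)}{\sqrt{16q-1}}\qquad (q\downarrow 1/16).\tag{1.1}$$
2. For $q\ge11$ the transition is second order, and the condensate grows as $(T_c-T)^{1/2}$.
3. For $1/16<q\le1/4$ there is no second order transition. Solutions with a small condensate exist only above $T_c$, where their grand potential exceeds that of the normal phase.

The last range includes the coupling which, as far as we can determine, was used in [1] (section 4.6). There the exact action reverses the conclusion drawn from both approximations.

Several ingredients have precedents. Symmetrized traces have been resummed for $SO(3)$-symmetric fields [10,11], and to quadratic order around Abelian backgrounds [12]. Our sphere average is a form of the Weyl calculus for Pauli matrices [13]. Inequality (4.3) is a local version of a classical condition for bound states [14]. Scaling of the form (1.1) is characteristic of a violated infrared Breitenlohner-Freedman bound [15]; see [5,16] for related thresholds in Einstein-Yang-Mills theory. Gravitational backreaction is known to make the p-wave transition first order [17], whereas our effect occurs in the probe limit.

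Sections 2 and 3 describe the model and resum the action. Section 4 derives the three results, section 5 treats the superfluid response, and section 6 discusses their scope. The longer estimates are in the appendices.

## 2 Field Theory Interpretation

The field theory is $\mathcal N=4$ $SU(N_c)$ Yang-Mills theory at large $N_c$ and large 't Hooft coupling $\lambda$, coupled to two fundamental $\mathcal N=2$ hypermultiplets. The isospin chemical potential $\mu$ sources $J^3_0$ and leaves a subgroup $U(1)_3$ of the flavor $SU(2)$. A vev $\langle J^1_3\rangle$ breaks $U(1)_3$ and rotations spontaneously. It describes a $\rho$ meson superfluid. We work in the grand canonical ensemble.

## 3 Holographic Setup

### 3.1 Background and brane configuration

We use the conventions of [1]. The horizon is at $\rho=1$, and $f=1-\rho^{-4}$, $\tilde f=1+\rho^{-4}$. The gauge field on the branes is $A^3_0\sigma^3dt+A^1_3\sigma^1dx^3$, with $F^2_{03}=\gamma\lambda^{-1/2}A_0^3A_3^1$. The dimensionless fields are $\tilde A=\sqrt{2/\lambda}\,A/T$, and $\tilde\mu$ is the boundary value of $\tilde A^3_0$.

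For massless flavors the dimensionless grand potential is, up to a constant,
$$\mathcal W_7=\int_1^\infty d\rho\,\rho^3f\tilde f\,(\mathcal F-1),\qquad 
\mathcal F=\mathrm{str}\sqrt{1+B^2(\sigma^1)^2-C^2(\sigma^2)^2-E^2(\sigma^3)^2}.\tag{3.1}$$
Here $\mathrm{str}=\frac12\mathrm{Str}$ and
$$E^2=\frac{2\tilde f}{f^2}(\partial_\rho\tilde A_0^3)^2,\qquad B^2=\frac2{\tilde f}(\partial_\rho\tilde A_3^1)^2,\qquad C^2=\frac{2\gamma^2(\tilde A^3_0\tilde A^1_3)^2}{\pi^2\rho^4f^2}.$$

With a constant $L$ to be fixed below, set
$$x=\frac{2L}{\rho^2\tilde f},\qquad h=1-\frac{x^2}{L^2},\qquad \tilde A_0^3=\frac{\sqrt L}2\,g(x),\qquad \tilde A_3^1=\frac{\sqrt L}2\,v(x).$$
The boundary is at $x=0$ and the horizon at $x=L$. We impose $g(L)=0$, $v(0)=0$ and regularity at the horizon. Then $\mathcal W_7=2L^2\mathcal W$, where
$$\mathcal W=\int_0^L\frac{\mathcal F-1}{x^3}\,dx,\qquad E^2=x^3g'^2,\quad B^2=x^3X,\quad C^2=x^3Y,\tag{3.2}$$
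$$X=hv'^2,\qquad Y=\frac{qg^2v^2}{xh}.$$

### 3.2 DBI action to all orders

Let $\langle\cdot\rangle$ denote the average over unit vectors $n\in S^2$. For any vector $b$,
$$\mathrm{str}\,(b\cdot\sigma)^{2k}=|b|^{2k}=(2k+1)\langle(b\cdot n)^{2k}\rangle.$$
Powers of linear forms span the homogeneous polynomials. Hence every homogeneous polynomial $p$ of degree $2k$ obeys
$$\mathrm{str}\,p(\sigma)=(2k+1)\langle p(n)\rangle.\tag{3.3}$$
Put $z=B^2n_1^2-C^2n_2^2-E^2n_3^2$. On the series for $\sqrt{1+z}$, the factor $2k+1$ acts as $1+2z\partial_z$. Therefore
$$\mathcal F=\Big\langle\frac{1+2z}{\sqrt{1+z}}\Big\rangle=(2R_G-R_F)\big(1+B^2,\,1-C^2,\,1-E^2\big),\tag{3.4}$$
where $R_G=\langle(1+z)^{1/2}\rangle$ and $R_F=\langle(1+z)^{-1/2}\rangle$ are Carlson's elliptic integrals. This function is analytic for $C^2,E^2<1$. It also applies to massive flavors, where only the metric factors change.

Equation (3.3) gives
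$$\mathrm{str}[(\sigma^1)^2(\sigma^3)^{2k}]=\frac1{2k+1},$$
$$\mathrm{str}[(\sigma^1)^4(\sigma^3)^{2k}]=3\,\mathrm{str}[(\sigma^1)^2(\sigma^2)^2(\sigma^3)^{2k}]=\frac{3}{(2k+1)(2k+3)}.$$
Writing $E=\sin\theta$ and summing over $k$, we obtain
$$\mathcal F=\cos\theta+\frac K2(B^2-C^2)-\frac M8\Big(B^4+C^4-\frac23B^2C^2\Big)+\dots,\tag{3.5}$$
$$K=\frac{\theta}{\sin\theta},\qquad M=\frac{3(\theta-\sin\theta\cos\theta)}{2\sin^3\theta}.$$
These coefficients are exact in $E$. Both increase with $E$ and stay finite as $E\to1$. The adapted prescription replaces $K$ by $1/\cos\theta$, which diverges.

### 3.3 Normal phase and zero mode

For $v=0$, Gauss' law gives $\tan\theta\propto x^{3/2}$. We fix $L$ by requiring $\tan\theta=x^{3/2}$. Then
$$c\equiv\cos\theta=(1+x^3)^{-1/2},\qquad g=\int_x^Lc\,dy,\qquad \tilde\mu=\frac{\sqrt L}{2}\int_0^Lc\,dy.$$
The normal phase has density $\tilde d^3_0=L^{3/2}$, and $L$ increases monotonically with $\mu/T$. We write $\hat g=g/h$ and $g_\infty=\int_x^\infty c\,dy$.

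The linearized equation for $v$ is
$$(Khv')'+\frac{qKh\hat g^2}{x}\,v=0.\tag{3.6}$$
Its lowest eigenvalue is
$$q(L)=\min_{v(0)=0}\frac{\int Khv'^2\,dx}{\int Kh\hat g^2v^2\,dx/x}.\tag{3.7}$$
The normal phase is unstable in this channel when $q>q(L)$. The eigenvalue is simple, and from now on $v$ denotes its positive eigenfunction. Since
$$Khv'=q\int_x^LKh\hat g^2v\,\frac{dy}y,\tag{3.8}$$
$v$ is increasing, and $v'=O(h)$ at the horizon.

## 4 Thermodynamics & Phase Transition

### 4.1 The critical temperature

We first show that $q'(L)<0$. Since $y^3c(y)$ increases, we have $g<L^3c(L)h/2x^2$. Consequently
$$\partial_L\hat g=\frac{c(L)h-2x^2g/L^3}{h^2}>0,$$
and in particular $\hat g\le g_\infty\le2/\sqrt x$. The function $\varpi=\partial_Lh/h$ increases with $x$. Differentiating (3.7), using (3.6) and integrating by parts gives
$$q'(L)\int\frac{Kh\hat g^2v^2}{x}=-\int\varpi'Khvv'-2q\int\frac{Kh\hat g\,\partial_L\hat g\,v^2}{x}<0.\tag{4.1}$$
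So $q(L_c)=q$ has at most one solution. It defines $T_c$.

Next consider $\Sigma=xKv'/v$, which is non-negative and obeys $\Sigma(0)=1$, $\Sigma(L)=0$. From (3.6) and $h'\le0$,
$$x\Sigma'\ge\Sigma-\frac{\Sigma^2}K-qxK\hat g^2.\tag{4.2}$$
Let $\Phi(\Sigma)=2\Sigma^2-\frac43\Sigma^3$ for $\Sigma\le1$, and $\Phi=\frac23$ for $\Sigma>1$. With $t=\Sigma(1-\Sigma)$ and $K\ge1$, we find for $\Sigma\le1$
$$x\,\partial_x\Phi(\Sigma)\ge4t(t-qxK\hat g^2)\ge-(qxK\hat g^2)^2.$$
Therefore
$$\Phi(\Sigma(x))\ge\frac23-q^2\mathcal N(x),\qquad\mathcal N(x)=\int_0^xyK^2\hat g^4\,dy.\tag{4.3}$$
At the horizon this reads $q(L)^2\mathcal N(L)\ge2/3$. It follows that $q(L)\to\infty$ as $L\to0$. Appendix A shows that $\mathcal N(L)<10$ for $L=8$. Hence
$$q(8)>1/4.\tag{4.4}$$

### 4.2 The critical coupling

We claim that $q(L)>1/16$ for every $L$. Suppose otherwise. Then $L>8$ by (4.4). Appendix A gives $\mathcal N(1)<13.8$, so (4.3) implies $\Sigma(1)>0.825$. Also $qx\hat g^2\le1/4$, so (4.2) becomes
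$$x\Sigma'\ge-\frac{(\Sigma-K/2)^2}K .$$

For $x\ge1$ we compare $\Sigma$ with the barrier
$$\Sigma_*=\frac\pi4+\epsilon,\qquad\epsilon=-\frac1{18}\ln(1-c^2).$$
It satisfies $\Sigma_*(1)<0.824$ and $x\Sigma_*'=-c^2/6$. By (A.1), $K\ge\pi/2k$ with $k=1+2c/\pi$. The expression $(\Sigma_*-K/2)^2/K$ decreases with $K$ for $K\le\pi/2$, so
$$\frac{(\Sigma_*-K/2)^2}{K}\le\frac{c^2}{2\pi k}\Big(1+\frac{2k\epsilon}c\Big)^2\le\frac{c^2}{2\pi}<\frac{c^2}6.\tag{4.5}$$
The middle step uses $c^2\le1/2$, which gives $2k\epsilon/c\le0.224c$ and $(1+0.224c)^2\le k$.

Thus $\Sigma$ cannot cross $\Sigma_*>0$. This contradicts $\Sigma(L)=0$ and proves the claim.

Appendix B shows that $q(L)\to1/16$ as $L\to\infty$ and derives (1.1). Together with (4.1), this establishes result 1.

### 4.3 The grand potential near $T_c$

We first justify the Landau expansion. The integrand $\mathcal L=(\mathcal F-1)/x^3$ is analytic in $(x,g'^2,X,Y)$ near the normal phase, including at $x=0$. For general $g$ and $v$, the regular solutions of the field equations obey
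$$\mathcal L_Xv'+\frac qh\int_x^L\mathcal L_Yh\hat g^2v\,\frac{dy}y=0,\qquad
\mathcal L_{g'^2}\,g'+q\int_x^L\mathcal L_Y\hat gv^2\,\frac{dy}y=\text{const}.$$
After rescaling $x$ to $[0,1]$, the left-hand sides are analytic in $L$ and in the continuous functions $g',v'$, with the supremum norm.

The linearization of the second equation in $g'$ is multiplication by $-1/2c^3$. At fixed $\mu$ it therefore determines $g$ as an even analytic functional of small $v$. The linearization of the first equation is $K/2$ plus a compact operator, with a one-dimensional kernel at $L_c$. By Lyapunov-Schmidt reduction, all nearby solutions are the critical points of an even analytic function of the zero-mode amplitude $\xi$,
$$\Delta\mathcal W=\alpha(L)\xi^2+Q\xi^4+O\big(\xi^6,(L-L_c)\xi^4\big).\tag{4.6}$$
Here $\alpha(L_c)=0$, and $\alpha'(L_c)<0$ by (4.1).

To compute $Q$, evaluate $X$ and $Y$ on the zero mode and define
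$$I=\int_0^x\frac{KY}{g}\,dy,\qquad H=\frac{x^{3/2}}2\frac{dK}{dE},\qquad \mathrm{Var}(S)=\min_{S_0\in\mathbb R}\int_0^Lc^3(S-S_0)^2dx.$$
Shift $g\to g+\xi^2\eta$ with $\eta(0)=\eta(L)=0$. By (3.5), the $\eta$-dependent terms at order $\xi^4$ are
$$\int\Big[-\frac{\eta'^2}{2c^3}+\eta'\big(I+H(Y-X)\big)\Big]dx,$$
where we integrated $-KY\eta/g$ by parts. Extremizing subject to $\int\eta'=0$ yields
$$8Q=4\,\mathrm{Var}\big(I+H(Y-X)\big)-\int_0^Lx^3M\Big(X^2+Y^2-\frac23XY\Big)dx.\tag{4.7}$$
The first term is the electrostatic repulsion within the condensate. The second is the Born-Infeld attraction.

If $Q>0$, there is a condensed branch for $T<T_c$, with $\xi^2\simeq-\alpha/2Q$ and $\Delta\mathcal W\simeq-\alpha^2/4Q<0$. The specific heat jumps, and
$$\langle J^1_3\rangle\propto\xi\,v'(0)\propto(T_c-T)^{1/2}.$$

If $Q<0$, the branch lies at $T>T_c$ and has $\Delta\mathcal W>0$. Moreover, (4.6) is negative at $T_c$ for a fixed small $\xi$, and remains so slightly above $T_c$. Configurations obeying Gauss' law then have lower grand potential than the normal phase while the latter is still linearly stable. This excludes a second order transition.

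### 4.4 Large coupling: $Q>0$

Assume $L^3\le2/3$. Put $u=x/L$, $\Lambda=qL^3$ and $\bar c=g/(L-x)$, so that $c(L)\le\bar c\le1$. Equation (3.6) becomes
$$\partial_u(Kh\,\partial_uv)+\Lambda K\bar c^{\,2}\frac{1-u}{u(1+u)}\,v=0 .$$
For $K=\bar c=1$ its ground state is $v_0=4u/(1+u)^2$, with $\Lambda=4$ [7]. The variational principle and (A.2) then give
$$3.6\le\Lambda\le4(1+L^3)^{7/6}.$$
At $L^3=2/3$ this implies $q(L)<11$. Our assumption therefore covers all $q\ge11$.

The function $K\bar c^{\,2}$ decreases. To see this, write $\bar c=\int_0^1c(x+t(L-x))\,dt$. Since $c'=-\frac32x^2c^3$, we get $2\bar c'/\bar c\le-0.53x^2$, while $K'/K\le x^2/2$.

Now fix $u_1$, and compare with the equation for $v_0$ multiplied by the constant $K(u_1)$. Apply the Sturm-Picone comparison on $(u_1,1)$ if $\Lambda\bar c(u_1)^2\le4$, and on $(0,u_1)$ otherwise. Both cases give $v'/v\le v_0'/v_0$ at $u_1$. Normalizing $v=1$ at the horizon, we conclude that
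$$v_0\le v\le1,\qquad xv'\le v.$$

It follows that $\partial_uI\ge\Lambda L^{-2}c(L)\,16u/(1+u)^5$. A primitive of $16u/(1+u)^5$ has variance $71/840$ on $[0,1]$. Hence
$$4\,\mathrm{Var}(I)\ge\frac{71}{210}\,\frac{\Lambda^2}{L^3(1+L^3)^{5/2}}>0.14\Lambda^2 .$$
On the other hand,
$$\int x^3X^2dx\le\int v^3v'dx=\frac14,\qquad\int x^3Y^2dx\le\Big(8\ln2-\frac{11}2\Big)\Lambda^2 .$$
With $M\le1.211$ this gives $N\equiv\int x^3M(X^2+Y^2)\,dx<0.079\Lambda^2$. By (A.4) and the triangle inequality,
$$8Q\ge\Big(2\sqrt{\mathrm{Var}(I)}-\sqrt{N/12}\Big)^2-N>0 .$$
This proves result 2.

### 4.5 Small coupling: $Q<0$

In (4.7) use $(a+b)^2\le\frac43a^2+4b^2$, followed by (A.4) and (A.3). This gives
$$8Q\le\frac{16}3\Big[\mathrm{Var}(I)-\beta\int_0^Lx^3K^2(X^2+Y^2)\,dx\Big],\qquad\beta=\frac{15}{128}.\tag{4.8}$$
Appendix C proves that the bracket is negative for all $1/16<q\le1/4$. This is result 3.

Since $Q$ depends continuously on $q$, it vanishes at some $q\in(1/4,11)$. There the quadratic and quartic terms of (4.6) vanish together, which is the tricritical point.

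### 4.6 Comparison with the two prescriptions

Ref. [1] does not print the value of $\gamma$ used in its numerics. We take it to be $\gamma=2\sqrt2\pi$, that is $q=1/4$. For this value the combinations $\gamma\tilde A/(2\sqrt2\pi)$ in its fluctuation equations reduce to $\tilde A$. A rough hand integration of (3.6) with $K\to1/c$, at the quoted critical density $20.7$, also gives $q\approx0.25$. This identification enters none of the proofs.

At $q=1/4$, equation (4.4) shows that the exact critical density exceeds $8^{3/2}>22.6$. The values in [1] are $20.7$ for the adapted prescription and $9.03$ for the fourth order expansion. The horizon field satisfies $E^2>0.998$, so neither approximation is controlled. Both give a second order transition, while the exact trace does not.

## 5 Fluctuations

We finally check that the condensate is superconducting. Add a small static field $\tilde A^3_2=\frac12\sqrt L\,\mathsf a$. In the normal phase the regular solution has constant $\mathsf a$. The correction of order $\xi^2$ to the on-shell action is found by evaluating the action on this constant.

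The component $F^2_{23}$ adds
$$qx^2\mathsf a^2\xi^2v^2(\sigma^2)^2\big(1-E^2(\sigma^3)^2\big)$$
under the square root in (3.1). By (3.3), $\mathrm{str}[(\sigma^2)^2\sqrt{1-E^2(\sigma^3)^2}]=(K+c)/2$. Thus
$$\delta\mathcal W=\frac{q\,\mathsf a^2\xi^2}{4}\int_0^L(K+c)\,v^2\,\frac{dx}x+O(\mathsf a^2\xi^4).$$
This London term is strictly positive. By the Kubo formula it gives a pole $n_s/\omega$ in the imaginary part of the conductivity, and hence an infinite dc conductivity. For $q\ge11$ it follows that $n_s\propto T_c-T$.

## 6 Discussion and Outlook

With the symmetrized trace summed exactly, the model of [1] has a second order p-wave transition at large $\gamma$, loses it at a tricritical point, and has no p-wave instability for $\gamma\le\sqrt2\pi$.

These statements concern the probe action, massless flavors and the homogeneous ansatz of [1]. The open string effective action departs from the symmetrized trace beyond fourth order [18], so the values of the thresholds are properties of that action. In addition, an $SO(4)$-charged scalar outside the ansatz is known to condense before the vector in the Yang-Mills approximation [19]. We make no claim about the ground state once such modes are included.

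We have not located the tricritical point within $1/4<q<11$, nor constructed the large-amplitude state reached when $Q<0$. The closed form (3.4) reduces both questions, and their extension to massive flavors, to explicit ordinary differential equations.

## Appendix A. Elementary estimates

Decimal constants in inequalities are rounded in the safe direction.

**The functions $K$ and $M$.** We have $K=\int_0^{\pi/2}d\phi/(1+c\cos\phi)$. Jensen's inequality and the Cusa-Huygens inequality give, respectively,
$$K\ge\frac{\pi}{2(1+2c/\pi)},\qquad K\ge\frac3{2+c}.\tag{A.1}$$
The second bound is equivalent to $1/K-c\le\frac23(1-c)$. Hence
$$\frac{xK'}K=\frac32c\Big(\frac1K-c\Big)\le c(1-c)\le\min\Big(\frac14,\frac{x^3}{2(1+x^3)}\Big).\tag{A.2}$$
It follows that $K^2\le(1+x^3)^{1/3}\le1+x^3/3$, and that $K\le1.111x^{1/4}$ for $x\ge1$. We also use $K(1)>1.11$ and $K(2)>1.3$.

Let $t=\theta^2<5/2$. The Taylor bounds for the sine give
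$$\frac{\sin^3\theta}{\theta^3}\Big(M-\frac{15}{16}K^2\Big)\ge\frac1{16}-\frac{7t}{160}+\Big(\frac2{105}-\frac1{128}\Big)t^2-\frac{t^3}{945}.$$
This cubic is decreasing, and it is positive at $t=5/2$. Thus
$$M\ge\tfrac{15}{16}K^2.\tag{A.3}$$
Finally,
$$c^3\Big(\frac{dK}{dE}\Big)^2=\frac{K^2c\,(1/K-c)^2}{1-c^2}\le\frac49K^2\,\frac{c(1-c)}{1+c}\le\frac49(3-2\sqrt2)K^2.$$
Together with (A.3) this gives
$$4c^3H^2\le\tfrac1{12}x^3M.\tag{A.4}$$

**The function $g$.** The elliptic integral $g_\infty$ is convex, with $g_\infty(0)=2.80436\ldots$ and $g_\infty(1)=1.8947\ldots$. The function $\sqrt x\,g_\infty$ is increasing and lies between $2-x^{-3}/7$ and $2$.

We bound $g_\infty$ by its chord on $[0,1]$, and use $g=g_\infty(x)-g_\infty(L)$ and $\partial_L\hat g>0$. This gives
$$\hat g\le\Gamma-0.909x\qquad(0\le x\le1),\tag{A.5}$$
with $\Gamma=2.14,\ 2.41,\ 2.52,\ 2.61,\ 2.81$ for $L\le8,\ 25,\ 49,\ 100,\ \infty$, respectively.

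Consequently $\mathcal N(1)\le\int_0^1x(1+x^3/3)(\Gamma-0.909x)^4dx$. Evaluating this polynomial integral,
$$\mathcal N(1)<3.4\quad(L\le8),\qquad\mathcal N(1)<6.285\quad(L\le25),\qquad\mathcal N(1)<13.8\quad(\text{all }L).\tag{A.6}$$

For $L=8$, put $z=\sqrt{x/8}$ and $p=1+z+z^2+z^3$. From $c\le x^{-3/2}$ we get $\sqrt x\,\hat g\le2/p$. On $[1/3,1]$ we have $p'/p\ge4/3$, so the logarithmic derivative of $zp^4$ is at least $19/3$. With $z_0=8^{-1/2}$,
$$\mathcal N(8)-\mathcal N(1)\le8\pi^2\int_{z_0}^1\frac{dz}{zp^4}\le\frac{24\pi^2}{19\,z_0\,p(z_0)^4}<6.6 .$$
Hence $\mathcal N(8)<10$.

## Appendix B. Scaling near the critical coupling

Let $\nu^2=4q(L)-1/4$ and $\ell=\ln L\to\infty$. Put $x_1=\ell^2$ and $x_2=L/\ell^6$. On $[x_1,x_2]$ we have $K=\pi/2$, $h=1$ and $xg^2=4$, up to errors $O(\ell^{-3})$. Insert into (3.7) the trial function
$$v=\sqrt x\,\sin\frac{\pi\ln(x/x_1)}{\ln(x_2/x_1)},$$
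supported on this interval. This gives $\nu\ell\le\pi+o(1)$. In particular $q(L)\to1/16$.

For the reverse inequality let $z=\Sigma-\Sigma_*$. As in section 4.2, $z(1)>0.001$ for large $L$. While $z>0$, equations (4.2) and (4.5) give
$$xz'\ge-z^2-O(x^{-3/2})\,z-2\nu^2 .$$
The coefficient of the linear term is integrable in $\ln x$, and $\nu=O(1/\ell)$. Therefore $z(x_1)\ge\mathrm{const}/\ln x_1$, which is much larger than $\nu$.

For $x\ge x_1$ set $k=K(x_1)$. Then (4.2) implies
$$x\Sigma'\ge-\frac{(\Sigma-k/2)^2}{k}-k\nu_1^2,\qquad\nu_1^2=\frac{2\pi q}k-\frac14=\nu^2+O(\ell^{-3}).$$
Hence $\Sigma\ge k/2+k\nu_1\cot\big(\nu_1\ln(x/x_1)+o(1)\big)$ up to the first pole. The condition $\Sigma(L)=0$ requires $\nu_1\ell\ge\pi-o(1)$.

So $\nu\ell\to\pi$. Since $\ln\tilde\mu=\ell/2+O(1)$, equation (1.1) follows.

## Appendix C. Negativity of the quartic coefficient

Let $1/16<q\le1/4$, so that $L>8$. Normalize $v=1$ at $x=1$. We bound the variance in (4.8) by a local integral, and then compare the regions $x<1$ and $x>1$.

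### C.1 A Poincaré inequality

Write $w=c^3$ and $\tau=\int_x^Lw\,dy$. Define $P$ and $r$ piecewise:

| range | $P$ | $r$ |
|---|---|---|
| $0<x<1$ | $0.61x-0.5x^2-0.0915x^4+0.12x^5$ | $(x-0.61)/P$ |
| $1<x<3L/4$ | $4x^2\sqrt{1+x^3}/(1+29x^3+10x^6)$ | $(5x^3-1)\sqrt{1+x^3}/(2x)$ |
| $3L/4<x<L$ | $4\tau^2/w$ | $1/(2\tau)$ |

On each range $P>0$ and $r'-wr^2\ge1/P$. This is an equality on the last two ranges. On the first it follows from $P'=(0.61-x)(1-0.6x^3)$ and $w\le1-0.6x^3$.

The function $r$ jumps upwards at both junctions. At $x=1$ it goes from $0.39/0.1385<2.82$ to $2\sqrt2$. At $x=3L/4\ge6$ it goes from less than $2.51x^{7/2}$ to more than $2.75x^{7/2}$, where we used $w\le x^{-9/2}$.

Let $\bar I$ be the $w$-average of $I$, and put $\psi=\int_x^Lw(I-\bar I)\,dy$. This function vanishes at both ends, and
$$\mathrm{Var}(I)=\int\frac{\psi'^2}{w}=\int\psi I' .$$
Expanding $\int(\psi'+wr\psi)^2/w\ge0$ and integrating by parts gives $\mathrm{Var}(I)\ge\int\psi^2/P$. The Cauchy-Schwarz inequality then yields $\mathrm{Var}(I)\le\int PI'^2$.

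By (4.8), it suffices to show that $D<S$, where
$$q^2D=\int_0^1\big[PI'^2-\beta x^3K^2(X^2+Y^2)\big]dx,\qquad q^2S=\int_1^L\Big(\beta x^3-\frac P{g^2}\Big)(KY)^2dx .$$

### C.2 The region $x>1$

The weight in $S$ is positive, as we now check.

- On $[1,3L/4]$ we have $xP\le2/\sqrt{190}<0.1451$, because $19+10(1+x^3)\ge2\sqrt{190(1+x^3)}$. Also $x^2g\ge x^{3/2}(1.894-2\sqrt{x/L})\ge1.18$, since the middle expression is smallest at an endpoint. Thus $\beta x^3g^2>P$.
- On $[3L/4,L]$ we have $\tau\le c^2g$, so $P/g^2\le4c\le0.0013x^3$.

Since $v\ge1$, we may therefore replace $KY$ by the smaller function $\zeta=KY/v$. By (3.8),
$$qj\equiv\int_1^L\zeta\,dx=h(1)\Sigma(1).$$

Because $Khv'$ decreases and $K$ increases, we have $v\ge xhv'$. Integration from $x=1$ gives $v\le x/\sqrt h$. On $[1,3L/4]$ it follows that
$$\frac{P\zeta}{g^2}=\frac{qPKv}{xh}\le0.1451\cdot1.111\;q\,x^{-3/4}h^{-3/2}\le\frac q6,$$
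since $x^{-3/4}h^{-3/2}$ is largest at an endpoint. Finally, $\int_1^Lx^3\zeta^2\ge2(qj)^2$ by the Cauchy-Schwarz inequality. Altogether,
$$S\ge j\,(0.231j-1/6).\tag{C.1}$$

For $L\le25$, equations (4.3) and (A.6) give $\Sigma(1)>0.44$. Since $h(1)\ge63/64$, we obtain $j>1.73$.

For $L\ge L_0\ge25$, put $\delta=2/\sqrt{L_0}$. From $\zeta\ge qKg^2/x$,
$$j\ge1.11\int_1^2\Big(\frac{1.894}{\sqrt x}-\delta\Big)^2\frac{dx}x+1.3\int_2^{16}\Big(\frac{1.98}{\sqrt x}-\delta\Big)^2\frac{dx}x\ge4.22-7.17\delta+3.47\delta^2.\tag{C.2}$$

### C.3 The region $x<1$

Take $\Gamma\ge2.41$ from (A.5), and choose $\kappa\in[3/4,1]$ with $\Gamma^2\le8\kappa$. By (A.2), the function $xe^{-\kappa x}$ is a supersolution of (3.6) on $[0,1]$ provided that
$$\tfrac14\big(\sqrt{8\kappa}-0.909x\big)^2+\tfrac12x^2(1-\kappa x)\le2\kappa-\kappa^2x .$$
This follows from $\kappa^2+1/(4\kappa)\le1.285\sqrt\kappa$. The latter holds at $\kappa=3/4$ and $\kappa=1$, and in between by convexity. Sturm comparison now gives
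$$s\equiv\frac{xv'}v\ge1-\kappa x\ge(1-x)^\kappa,\qquad\frac{v^2}{x}\le xe^{2\kappa(1-x)}\le\frac{e^{2\kappa-1}}{2\kappa}.\tag{C.3}$$

The integrand of $D$ is
$$\Big(\frac{v^2}x\Big)^2\Big[K^2\hat g^2(P-\beta x^3g^2)-\frac{\beta}{q^2}K^2h^2xs^4\Big].$$
For $L>8$ we have $\beta h^2/q^2>1.8$. We also have $g\ge1.187+(1-x)/\sqrt2$, so that $\beta g^2\ge0.34-0.2x$. Hence
$$K^2(P-\beta x^3g^2)\le\Big(1+\frac{x^3}3\Big)x(1-x)\big(0.61+0.11x-0.23x^2-0.12x^3\big)\le0.64\,x(1-x).$$
In the last step, the cubic lies between $0$ and $0.63$. Its product with $1+x^3/3$ is therefore at most $0.61+0.11x-0.14x^2<0.64$.

The square bracket is thus bounded above by
$$0.64\,x(1-x)(\Gamma-0.909x)^2-1.8\,x(1-x)^{4\kappa}.$$
This function is non-negative, so we may apply the second bound in (C.3) and integrate:
$$D\le\frac{e^{4\kappa-2}}{4\kappa^2}\Big[\frac{0.64}6\big((\Gamma-0.4545)^2+0.0414\big)-\frac{1.8}{(4\kappa+1)(4\kappa+2)}\Big].\tag{C.4}$$

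### C.4 Comparison

Substituting the bounds on $j$ into (C.1), and the values of $\Gamma$ and $\kappa$ into (C.4), gives:

| range of $L$ | $\Gamma$ | $\kappa$ | $j\ge$ | $D\le$ | $S\ge$ |
|---|---|---|---|---|---|
| $(8,25]$ | 2.41 | 3/4 | 1.73 | 0.39 | 0.40 |
| $[25,49]$ | 2.52 | 4/5 | 1.90 | 0.49 | 0.51 |
| $[49,100]$ | 2.61 | 1 | 2.45 | 0.82 | 0.97 |
| $[100,\infty)$ | 2.81 | 1 | 2.92 | 1.00 | 1.48 |

In every case $D<S$. Hence $Q<0$.
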